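\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{a4wide}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\Re}{\mathrm{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Eisenstein series for the Fermat groups]{Irrationality of Eisenstein series of higher weight for the Fermat groups}
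\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenstein series for congruence subgroups have cyclotomic Fourier coefficients. For noncongruence subgroups, the arithmetic nature of the coefficients has been understood only in weight $2$. We prove that, in every weight $k\geq 3$, the coefficients of the Eisenstein series for the Fermat group $\Phi(N)$ lie in no number field of a given degree once $N$ is large. More generally, for almost all characters in a cyclic tower, a non-zero modular form and a non-zero cusp form with coefficients of bounded degree are never orthogonal. As an application, we show that Beilinson's higher weight version of the Manin--Drinfeld theorem fails for the Fermat curves in every weight $k \geq 3$, in contrast to Rohrlich's theorem in weight $2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

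\subsection{Eisenstein series for noncongruence subgroups} It has been known since Hecke that the normalized Eisenstein series for congruence subgroups of $\SL_2(\Z)$ have Fourier coefficients in cyclotomic fields. For an arbitrary subgroup of finite index, the spaces of modular forms still have bases with algebraic coefficients. However, the Eisenstein series are singled out by a transcendental condition, namely orthogonality to the cusp forms, and in general there are no Hecke operators which would turn this condition into an algebraic one.

In weight $2$ the situation was clarified by Scholl \cite{scholl}, see also Murty and Ramakrishnan \cite{mr}. Using a transcendence theorem of Waldschmidt, he showed that the Eisenstein series attached to a cuspidal divisor of degree zero has algebraic coefficients if and only if the divisor has finite order in the Jacobian. This condition always holds for congruence subgroups by the theorem of Manin and Drinfeld \cite{drinfeld, manin}, and it holds for the Fermat curves by a theorem of Rohrlich \cite{rohrlich}. In weight $k\geq 3$ the argument breaks down, since the relevant periods are no longer periods of a commutative algebraic group, and the nature of the coefficients has remained an open problem. For instance, Fiori and Franc \cite{ff} studied it for a subgroup of index $7$, where they determined the complex phases of the coefficients and carried out numerical experiments.

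In this paper we treat the Fermat groups in all weights $k \geq 3$. Let $\Gamma$ be the free group generated by $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, so that $\Gamma(2)=\pm\Gamma$. The \emph{Fermat group} $\Phi(N)$ is the kernel of the map $\Gamma\to(\Z/N\Z)^2$ sending $A$ and $B$ to the standard basis. It uniformizes the Fermat curve of degree $N$, and it is a noncongruence subgroup unless $N$ divides $8$ (see \cite{ps}). Its Eisenstein series at the cusp $\infty$ is
\[
E_{k,\Phi(N)}:=\sum_{\gamma\in\langle A^N\rangle\backslash\Phi(N)}1\big|_k\gamma .
\]
This is a power series in $q:=e^{\pi i\tau}$, where $\tau=u+iv\in\H$. It belongs to a space of modular forms with a basis in $\Q[[q]]$, so the analogy with congruence subgroups suggests that its coefficients should be rational. For a power series $f$ in $q$ we let $\Q(f)$ be the field generated by its coefficients. We allow the degree $[\Q(f):\Q]$ to be infinite.

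\begin{theorem}\label{theorem fermat}
For every $k\geq 3$ we have
\[
\lim_{N\to\infty}\,[\Q(E_{k,\Phi(N)}):\Q]=\infty .
\]
In particular, $E_{k,\Phi(N)}$ has an irrational Fourier coefficient for all but finitely many $N$.
\end{theorem}

\begin{remark}
We expect that some coefficient is transcendental as soon as $N$ is large, but we do not prove this. Our method leaves open the possibility that the coefficients are algebraic numbers whose degrees grow with $N$.
\end{remark}

\subsection{Petersson products of forms with algebraic coefficients} We deduce Theorem~\ref{theorem fermat} from a general non-vanishing result. Put $e(z):=e^{2\pi iz}$. For $0\leq a<1$ let $\chi_a$ be the character of $\Gamma$ with $\chi_a(A)=1$ and $\chi_a(B)=e(-a)$. We write $M_k(a)$ and $S_k(a)$ for the spaces of modular forms and cusp forms of weight $k$ and character $\chi_a$, and we consider the Poincar\'e and Eisenstein series
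\[
P_{k,a,n}:=\sum_{\gamma\in\langle A\rangle\backslash\Gamma}\chi_a(\gamma)^{-1}\,q^n\big|_k\gamma\quad(n\geq 0),\qquad E_{k,a}:=P_{k,a,0}.
\]
The orthogonality of characters gives
\begin{align}\label{eq average}
E_{k,\Phi(N)}=\frac1N\sum_{j=0}^{N-1}E_{k,j/N}.
\end{align}
Let $\langle f,g\rangle:=\int_{\Gamma\backslash\H}f\overline{g}\,v^{k-2}\,du\,dv$ be the Petersson product, and put
\[
\mathcal{A}_N:=\{j/N\,:\,0<j<N,\ 2j\neq N\}.
\]
The following theorem is the central result of the paper.

\begin{theorem}\label{theorem orthogonality}
Let $k\geq 3$ and $d\geq 1$. There are constants $C,\delta>0$, depending only on $k$ and $d$, with the following property. For every $N$ and all but at most $CN^{1-\delta}$ elements $a\in\mathcal{A}_N$, we have
\[
\langle f,g\rangle\neq 0
\]
for all non-zero $f\in M_k(a)$ and $g\in S_k(a)$ with $[\Q(f):\Q]\leq d$ and $[\Q(g):\Q]\leq d$.
\end{theorem}

\begin{corollary}\label{corollary series}
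Suppose that $a\in\mathcal{A}_N$ is not one of the exceptions in Theorem~\ref{theorem orthogonality}.
\begin{enumerate}
\item If $k\geq 4$, or if $k=3$ and $a<\frac12$, then $[\Q(E_{k,a}):\Q]>d$.
\item If $k\geq 6$ and $n\geq 1$, then $[\Q(f):\Q]>d$ for every non-zero $f\in\C P_{k,a,n}$.
\end{enumerate}
\end{corollary}

\begin{example}
The coefficient of $q$ in $E_{k,a}$ is the series of generalized Ramanujan sums
\[
c_k(a)=\frac{(-\pi i)^k}{(k-1)!}\sum_{\substack{\gamma\in\langle A\rangle\backslash\Gamma/\langle A\rangle\\ c_\gamma\neq 0}}\frac{\chi_a(\gamma)^{-1}}{c_\gamma^{k}}\,e\left(\frac{d_\gamma}{2c_\gamma}\right),
\]
where $(c_\gamma,d_\gamma)$ is the lower row of $\gamma$. For $k=3,4$ and rational $a \in (0,1)$, Lemma~\ref{lemma spaces} below shows that $c_k(a)$ generates $\Q(E_{k,a})$. Hence $c_4(a)$ is irrational for all but $O(N^{1-\delta})$ elements $a \in \mathcal{A}_N$, and the same holds for $c_3(a)$ in the range $a<\frac12$. This restriction is necessary. For $\frac12<a<1$ the space $M_3(a)$ is one-dimensional, and the same lemma gives $c_3(a)=12-16a$.
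\end{example}

The idea of the proof of Theorem~\ref{theorem orthogonality} is to regard the character as a complex variable. The Petersson products then become values of entire functions which satisfy a difference equation of the following kind. Let $\mathcal{O}$ be the ring of all functions in $\Q(s)$ without poles on $[0,\infty)$.

\begin{definition}
A column vector $Y=(Y_1,\dots,Y_g)^{\mathrm{T}}\neq 0$ of entire functions of exponential type is called \emph{admissible} if there are matrices $U_t\in\mathcal{O}^{g\times g}$ with
\[
Y(s+t)=U_t(s)Y(s)\qquad(t=0,1,2,\dots)
\]
and a constant $C$ such that the following holds. For every $N$, every $a\in\mathcal{A}_N$, and all $t$ which are large enough in terms of $N$, the entries of $U_0(a),\dots,U_t(a)$ have absolute value at most $e^{Ct}$ and a common denominator at most $N^{Ct}$.
\end{definition}

Let $\mathcal{Y}$ be the $\Qb[s]$-module spanned by the $Y_i$. We call a relation $\sum_i b_iY_i(a)=0$ with $b_i\in\Qb$ \emph{trivial} if $\sum_i b_iY_i\in(s-a)\mathcal{Y}$, that is, if it comes from a relation between the functions themselves.

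\begin{proposition}\label{proposition relations}
Let $Y$ be admissible and $d\geq 1$. There are $C,\delta>0$ such that, for every $N$, at most $CN^{1-\delta}$ elements $a\in\mathcal{A}_N$ admit a non-trivial relation $\sum_i b_iY_i(a)=0$ with $[\Q(b_1,\dots,b_g):\Q]\leq d$.
\end{proposition}

This is proved in Section~\ref{section relations} with classical tools of transcendence theory. We use Schneider's method in the form of Laurent's interpolation determinants \cite{laurent, waldschmidt}, a zero estimate modeled on Shidlovskii's lemma, and Siegel's passage to monomials \cite{shidlovskii}. It is essential for us that nothing is assumed about the heights of the $b_i$. This is possible because the difference equation transports a relation at $a$ to all the points $a+t$, at a cost per step which does not depend on the relation.

To connect this with modular forms, let
\[
\theta(\tau):=\sum_{n\in\Z}q^{n^2},\qquad x(\tau):=\frac{\theta(\tau+1)^4}{\theta(\tau)^4}=1-16q+\cdots .
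\]
Every element of $M_k(a)$ can be written as $\theta^{2k}x^aP(x)$ with a polynomial $P$. We denote by $\overline{P}$ the polynomial with the complex conjugate coefficients.

\begin{proposition}\label{proposition interpolation}
Let $k\geq 3$. One can attach an entire function $Y_{P,Q}$ to each pair of polynomials $P,Q\in\C[x]$ of degree less than $k$ with $Q(1)=0$, bilinearly in $P$ and $Q$, such that the following holds.
\begin{enumerate}
\item The functions $Y_{x^i,\,x^j(1-x)}$ with $0\leq i\leq k-1$ and $0\leq j\leq k-2$ form an admissible vector. Let $\mathcal{Y}$ be their $\Qb[s]$-span.
\item If $a\in\mathcal{A}_N$, $f=\theta^{2k}x^aP(x)\in M_k(a)$, and $g=\theta^{2k}x^aQ(x)\in S_k(a)$, then
\[
Y_{P,\overline{Q}}(a)=\pi^2\sin(2\pi a)^{k-1}\langle f,g\rangle .
\]
\item For all but finitely many $a\in\Qb$ we have $Y_{P,Q}\notin(s-a)\mathcal{Y}$ for all non-zero $P,Q\in\Qb[x]$ of degree at most $k-2$ with $Q(1)=0$.
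\end{enumerate}
\end{proposition}

The functions $Y_{P,Q}$ are constructed in Section~\ref{section interpolation}, and the two propositions are combined in Section~\ref{section main}.

\subsection{Eisenstein symbols} Our application concerns the Manin--Drinfeld theorem in higher weight. Let $\mathcal{X}_N$ be the $(k-2)$-fold fiber power of the universal elliptic curve over $\Phi(N)\backslash\H$, with fiber coordinates $z_1,\dots,z_{k-2}$. Each $f\in M_k(\Phi(N))$ defines a differential form
\[
\omega_f:=(2\pi i)^{k-1}f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_{k-2}
\]
on $\mathcal{X}_N$. Let $Z_k(N)$ be the $\Q$-vector space of all $f$ for which $\omega_f$ is a rational linear combination of forms $\dlog u_1\wedge\dots\wedge\dlog u_{k-1}$, where the $u_i$ are non-zero rational functions on the complex variety $\mathcal{X}_N$.

For the principal congruence subgroups, Beilinson \cite{beilinson} constructed the \emph{Eisenstein symbols}, which show that the analogous space spans all Eisenstein series. In weight $2$ this is the Manin--Drinfeld theorem, and Rohrlich's theorem says that $Z_2(N)$ spans the Eisenstein series for $\Phi(N)$ as well. For $k\geq 3$ the space of Eisenstein series for $\Phi(N)$ has dimension at least $2N$. We show that only a bounded part of it comes from symbols.

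\begin{theorem}\label{theorem symbols}
For every $k\geq 3$ the dimension of $Z_k(N)$ is bounded independently of $N$.
\end{theorem}

The closest earlier result known to us is due to Asakura \cite{asakura}, who bounded the $\dlog$ image of $K_2$ of an elliptic surface by $p$-adic methods. He found that it has rank $2$ for the surfaces $Y^2=X^3+X^2+t^n$ with $n\leq 29$ prime. Our proof, given in Section~\ref{section symbols}, rests on the observation that an Eisenstein series $E_{k,a}$ which comes from symbols has rational coefficients.

We begin by collecting the required facts about modular forms for $\Gamma$ and the hypergeometric equation.

\section{Preliminaries}

Throughout, $k\geq 3$ is fixed and $\kappa:=k-2$. We write $\vartheta:=x\frac{\partial}{\partial x}$.

\subsection{Modular forms for $\Gamma$}

The following facts are classical, see \cite{borwein}. The function $x$ equals $1-\lambda$, where $\lambda$ is Legendre's function. It identifies $\Gamma\backslash\H$ with $\C\setminus\{0,1\}$, takes the values $1,0,\infty$ at the cusps $\infty,0,1$, and satisfies
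\begin{align}\label{eq x}
x(\tau+1)=\frac{1}{x(\tau)},\qquad x\left(-\frac1\tau\right)=1-x(\tau),\qquad \frac{dx}{d\tau}=-\pi i\,x(1-x)\theta^4 .
\end{align}
The function $\theta^2$ is a modular form of weight $1$ for $\Gamma$. Its only zero is at the cusp $1$, where $\theta^4$ vanishes to the same order as $1/x$. As functions of $x$, both $\theta^2$ and $\tau\theta^2$ solve the equation
\begin{align}\label{eq hypergeometric}
\vartheta^2G=x\left(\vartheta+\tfrac12\right)^2G .
\end{align}
Near $x=0,1,\infty$ this equation has the solutions $F(x)$, $F(1-x)$, and $x^{-1/2}F(1/x)$, respectively, where
\[
F(x):=\sum_{n\geq 0}\binom{2n}{n}^2\left(\frac{x}{16}\right)^n .
\]
Near the cusp $\infty$ we have $\theta^2=F(1-x)$.

We normalize $x^a$ by $x^a=1-16aq+\cdots$. Since $x\sim 16e^{-\pi i/\tau}$ at the cusp $0$, the function $x^a$ transforms with the character $\chi_a$.

\begin{lemma}\label{lemma spaces}
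Let $0\leq a<1$ be rational. The space $M_k(a)$ consists of the forms $f=\theta^{2k}x^aP(x)$, where $P$ is a polynomial with $\deg P\leq\frac k2-a$. The field $\Q(f)$ is generated by the coefficients of $P$. If $a>0$, then $\deg P\leq\kappa$, and $f$ is a cusp form if and only if $P(1)=0$ and $\deg P<\frac k2-a$.
\end{lemma}

\begin{proof}
The quotient $f/(\theta^{2k}x^a)$ is a holomorphic function of $x\in\C\setminus\{0,1\}$. The conditions at the three cusps say that it is $O(1)$ at $1$, $O(|x|^{-a})$ at $0$, and $O(|x|^{k/2-a})$ at $\infty$. This gives the descriptions of $M_k(a)$ and $S_k(a)$. For $a>0$ we get $\deg P\leq\lfloor\frac{k-1}{2}\rfloor\leq\kappa$. The statement about $\Q(f)$ holds because the series $\theta^{2k}x^{a+i}$ are linearly independent elements of $\Q[[q]]$.
\end{proof}

The function $v|\theta|^4$ is $\Gamma$-invariant, so it is of the form $W(x)$. The substitutions $\tau\mapsto-\overline{\tau}$, $-1/\tau$, and $\tau+1$ show that
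\begin{align}\label{eq W symmetries}
W(\overline{x})=W(x),\qquad W(1-x)=W(x),\qquad W(1/x)=|x|W(x).
\end{align}
For $|\lambda|<1$ the branch of $q$ which vanishes at $\lambda=0$ has the form $\frac{\lambda}{16}e^{J(\lambda)}$ with a holomorphic function $J$. Using the second symmetry, we obtain
\begin{align}\label{eq W expansion}
W(x)=\frac1\pi|F(x)|^2\left(\log\frac{16}{|x|}-\Re\, J(x)\right)\qquad(0<|x|<1).
\end{align}

\subsection{Bol's operator}

We write Bol's operator $(d/d\tau)^{k-1}$ (see \cite{bol}) in the coordinate $x$. For a local solution $G$ of \eqref{eq hypergeometric} without zeros, we put
\begin{align}\label{eq L}
\mathcal{D}:=(1-x)G^2\vartheta,\qquad \mathcal{L}:=G^{-\kappa}\circ\vartheta\circ\mathcal{D}^{\kappa}\circ G^{-\kappa}.
\end{align}
If $G_1$ is a second solution, then $\mathcal{D}(G_1/G)$ is constant by the formula for the Wronskian. Hence $\mathcal{L}$ annihilates all products of $\kappa$ solutions. Since it has order $\kappa+1$ and leading term $(1-x)^\kappa\vartheta^{\kappa+1}$, it does not depend on $G$. Taking for $G$ the three solutions listed above, we see that the coefficients of $\mathcal{L}$ as a polynomial in $\vartheta$ are entire functions of $x$, have rational Taylor coefficients, and are $O(|x|^\kappa)$ at $\infty$. More precisely,
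\[
\mathcal{L}=\sum_{l=0}^{\kappa}x^lp_l(\vartheta),\qquad p_l\in\Q[s],\qquad\deg p_l\leq\kappa+1,\qquad p_\kappa(s)=(-1)^\kappa\left(s+\tfrac\kappa2\right)^{\kappa+1}.
\]
For a polynomial $\eta(x)$ we define
\[
\mathcal{B}_s\eta:=x^{-s}(1-x)\,\mathcal{L}\big(x^s(1-x)\eta\big).
\]
There are polynomials $r_0,\dots,r_k\in\Q[s]$ of degree at most $k-1$ such that
\begin{align}\label{eq B}
\mathcal{B}_sx^l=\sum_{i=0}^{k}r_i(s+l)x^{l+i},\qquad r_k(s)=(-1)^k\left(s+\tfrac k2\right)^{k-1}.
\end{align}
As $r_k(s+l)$ is a unit of $\mathcal{O}$ for $l\geq 0$, each power of $x$ has a unique decomposition
\begin{align}\label{eq reduction}
x^t=\rho_t+\mathcal{B}_s\eta_t,\qquad\rho_t,\eta_t\in\mathcal{O}[x],\qquad\deg\rho_t<k .
\end{align}
Note that $\rho_t$ takes the value $1$ at $x=1$.

Carrying out this reduction step by step would produce denominators of factorial size. They are in fact much smaller. We prove this by solving for $\eta_t$ locally at $\infty$, as Kedlaya \cite{kedlaya} did for hyperelliptic curves. Related estimates for $G$-functions were obtained by Fischler and Rivoal \cite{fr}.

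\begin{lemma}\label{lemma denominators}
There is a constant $C$, depending only on $k$, with the following property. If $a\in\mathcal{A}_N$ and $t$ is large enough in terms of $N$, then the coefficients of $\rho_0,\dots,\rho_t$ at $s=a$ have absolute value at most $e^{Ct}$ and a common denominator at most $N^{Ct}$.
\end{lemma}

\begin{proof}
By \eqref{eq B} we have $\sum_{i=0}^{k}r_i(s+l)\rho_{l+i}=0$. The quotients $r_i/r_k$ are bounded on $[0,\infty)$, which gives the first claim.

Write $a=j/N$ and $z=1/x$. The series $F(z)$ and $1-z$ are units of the ring $\Z[[z/16]]$. Taking $G=x^{-1/2}F(z)$ in \eqref{eq L}, we therefore find units $w_0,\dots,w_{k-1}$ of this ring with
\[
x^{a-k/2}\,\mathcal{B}_a\eta=(w_0\circ\vartheta\circ w_1\circ\dots\circ\vartheta\circ w_{k-1})\big(x^{a+k/2}\eta\big).
\]
Since $2a\notin\Z$, the operator $\vartheta$ is invertible on $x^{a+k/2}\Q((z))$. Hence $\mathcal{B}_a\widetilde{\eta}=x^t$ has a solution $\widetilde{\eta}\in x^{t-k}\Q[[z]]$. As $\mathcal{B}_a$ raises degrees by $k$, the polynomial part of $\widetilde{\eta}$ is the value of $\eta_t$ at $s=a$. To compute this part, each of the $k-1$ inversions of $\vartheta$ only requires divisions by the numbers $a+\frac k2+l$ with $0\leq l\leq t$. Thus its coefficients lie in $16^{-t}\Lambda_t^{1-k}\Z$, where
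\[
\Lambda_t:=\lcm\{2j+kN+2Nl\,:\,0\leq l\leq t\}.
\]
By \eqref{eq B} and \eqref{eq reduction}, a fixed multiple of $16^t(N\Lambda_t)^{k-1}$ is a common denominator for $\rho_0,\dots,\rho_t$ at $s=a$.

It remains to estimate $\Lambda_t$. Let $\Pi$ be the product of the $t+1$ integers in its definition. If $p\nmid 2N$ is prime, then $p^e$ divides at least $\lfloor t/p^e\rfloor$ of them, so
\[
\operatorname{ord}_p\Pi\geq\operatorname{ord}_p(t!)+\operatorname{ord}_p\Lambda_t-\operatorname{ord}_p\lcm(1,\dots,t).
\]
If $p\mid 2N$, then $\operatorname{ord}_p\Pi\geq\operatorname{ord}_p\Lambda_t$ and $\operatorname{ord}_p(t!)\leq t$. It follows that
\[
\Lambda_t\leq\lcm(1,\dots,t)\,(2N)^t\,\frac{\Pi}{t!}\leq 3^t(2N)^{2t+1}(t+k)^k,
\]
which yields the second claim.
\end{proof}

\subsection{The Taylor coefficients of $F^\kappa$}

For a polynomial $P$ we define $\alpha_n(P)$ by
\[
\frac{P(x)F(x)^\kappa}{1-x}=\sum_{n\geq 0}\alpha_n(P)x^n .
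\]
The next lemma shows in particular that the sequence $\alpha_n(1)$ satisfies no recurrence of order at most $\kappa$ with polynomial coefficients.

\begin{lemma}\label{lemma asymptotic}
Let $u_0,\dots,u_\kappa$ be algebraic functions, not all zero, with fixed branches on a half-line $(n_0,\infty)$. Then
\[
\sum_{j=0}^{\kappa}u_j(n)\,\alpha_n\big((1-x)^j\big)\neq 0
\]
for all sufficiently large integers $n$.
\end{lemma}

\begin{proof}
The function $F$ is holomorphic on $\C\setminus[1,\infty)$, and as $x\to 1$ we have
\[
F(x)=\frac1\pi\log\frac{16}{1-x}+O\big(|(1-x)\log(1-x)|\big).
\]
With $p(y):=\pi^{-\kappa}(y+\log 16)^\kappa$ this gives
\[
(1-x)^{j-1}F(x)^\kappa=p(\partial_w)(1-x)^{j-1-w}\Big|_{w=0}+O\big(|1-x|^{j-\frac12}\big).
\]
The transfer theorem of Flajolet and Odlyzko \cite{fo} implies that a function which is holomorphic on $\C\setminus[1,\infty)$ and $O(|1-x|^{\beta})$ at $1$ has Taylor coefficients $O(n^{-\beta-1})$. Moreover, by Stirling's formula the $n$-th coefficient of $(1-x)^{j-1-w}$ is
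\[
n^{-j}\left(\frac{\psi_j(w)\,n^w}{\Gamma(1+w)}+O\big(n^{-1/2}\big)\right),\qquad\psi_j(w):=w(w-1)\cdots(w-j+1),
\]
uniformly for $|w|\leq\frac14$. By Cauchy's formula we may differentiate this at $w=0$. We obtain
\[
\alpha_n\big((1-x)^j\big)=n^{-j}\Big(\big(\psi_j(\partial_y)\widetilde{p}\,\big)(\log n)+O\big(n^{-1/2}\big)\Big),\qquad\widetilde{p}(y):=p(\partial_w)\frac{e^{wy}}{\Gamma(1+w)}\bigg|_{w=0},
\]
where $\widetilde{p}$ is a polynomial of exact degree $\kappa$.

The Puiseux expansions of the $u_j$ give $n^{-j}u_j(n)=n^r(b_j+O(n^{-\varepsilon}))$ with $r\in\Q$, $\varepsilon>0$, and constants $b_j$ which are not all zero. Hence the sum in the lemma equals
\[
n^r\Big(\big(\psi(\partial_y)\widetilde{p}\,\big)(\log n)+o(1)\Big),\qquad\psi:=\sum_{j=0}^{\kappa}b_j\psi_j .
\]
The polynomial $\psi$ is non-zero of degree at most $\kappa$, so it vanishes to order at most $\kappa$ at $0$. Therefore the polynomial $\psi(\partial_y)\widetilde{p}$ is non-zero, and the lemma follows.
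\end{proof}

\section{The proof of Proposition~\ref{proposition interpolation}}\label{section interpolation}

Let $dA$ be the area measure on $\C$. For polynomials $P,Q$ of any degree with $P(1)Q(1)=0$ we consider the integral
\begin{align}\label{eq pairing}
[P,Q](s):=\int_{\C}|x|^{2s}\,\frac{P(x)Q(\overline{x})}{|1-x|^2}\,W(x)^\kappa\,\frac{dA}{|x|^2}.
\end{align}
The integrand is integrable near $x=1$. The part over $|x|<\frac12$ converges for $\Re(s)>0$, and the part over $|x|>2$ converges in a left half-plane. We define $[P,Q]$ as the sum of the meromorphic continuations of these two parts and the integral over the remaining annulus. Then we put
\[
Y_{P,Q}(s):=\sin(2\pi s)^{k-1}[P,Q](s).
\]

\begin{lemma}\label{lemma continuation}
The continuations exist, and $Y_{P,Q}$ is an entire function of exponential type. There is a constant $c\neq 0$, depending only on $k$, such that
\[
Y_{P,Q}(-n)=c\,\alpha_n(P)\alpha_n(Q)
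\]
for all integers $n$ which are large enough in terms of $\deg P$ and $\deg Q$.
\end{lemma}

\begin{proof}
In polar coordinates, \eqref{eq pairing} takes the form $\int_0^\infty r^{2s-1}w(r)\,dr$. By \eqref{eq W expansion} we have
\[
w(r)=\sum_{l=0}^{\kappa}(\log r)^l\sum_{n\geq 0}c_{n,l}\,r^{2n}\quad(r<1),\qquad c_{n,\kappa}=2\pi(-\pi)^{-\kappa}\alpha_n(P)\alpha_n(Q).
\]
The integral of $r^{2s+2n-1}(\log r)^l$ over $(0,\frac12)$ equals
\[
\left(\frac12\frac{d}{ds}\right)^l\frac{4^{-s-n}}{2(s+n)}.
\]
We have $\sum_n|c_{n,l}|4^{-n}<\infty$ and $|\sin(2\pi s)/(s+n)|\leq 2\pi e^{2\pi|s|}$. Hence the part over $|x|<\frac12$ becomes entire of exponential type after multiplication by $\sin(2\pi s)^{\kappa+1}$, and the value of this product at $s=-n$ is a fixed non-zero multiple of $c_{n,\kappa}$.

For $r>1$, \eqref{eq W symmetries} gives a similar expansion of $w(r)$, with Laurent series in $1/r$ in place of the power series in $r^2$. So the same argument applies to the part over $|x|>2$, whose poles lie in $\frac12\Z$. This part is holomorphic at $s=-n$ for large $n$. Finally, the integral over the annulus is entire and $O(4^{|s|})$.
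\end{proof}

The definition and \eqref{eq W symmetries} imply that
\begin{align}\label{eq pairing rules}
[P,Q]=[Q,P],\qquad[P,Q](s+t)=[x^tP,x^tQ](s)\quad(t=0,1,2,\dots).
\end{align}
The next lemma is a version of the fact that the image of Bol's operator is orthogonal to cusp forms.

\begin{lemma}\label{lemma exact}
For all polynomials $\eta,Q$ and all real $a$ with $2a\notin\Z$ we have $[\mathcal{B}_a\eta,Q](a)=0$.
\end{lemma}

\begin{proof}
Put $U:=x^a(1-x)\eta(x)$ and $V:=\overline{x}^{\,a}Q(\overline{x})(1-\overline{x})^{-1}W^\kappa$. The integrand in \eqref{eq pairing} is $V\cdot\mathcal{L}U\,dA/|x|^2$. By \eqref{eq L} we have Lagrange's identity
\[
V\cdot\mathcal{L}U+(-1)^\kappa U\cdot\mathcal{L}V=\vartheta\Omega,\qquad\Omega:=\sum_{i=0}^{\kappa}(-1)^i\,\mathcal{D}^i(G^{-\kappa}V)\cdot\mathcal{D}^{\kappa-i}(G^{-\kappa}U).
\]
This identity holds for arbitrary smooth functions $U,V$, and it determines $\Omega$ as a bilinear differential expression in them. So $\Omega$ does not depend on $G$, and it is single-valued on $\C\setminus\{0,1\}$. Locally,
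\[
2iW=\tau\theta^2\cdot\overline{\theta^2}-\theta^2\cdot\overline{\tau\theta^2}
\]
is a combination of solutions of \eqref{eq hypergeometric} with antiholomorphic coefficients. Hence $\mathcal{L}V=0$, and the integrand equals $\frac i2\,d(\Omega\,d\overline{x}/\overline{x})$.

We apply Stokes' theorem to the region $\varepsilon<|x|<R$ with a small disk around $1$ removed. Near $1$ we take $G=F(1-x)=\theta^2$, so that $\mathcal{D}=-\frac{1}{\pi i}\frac{\partial}{\partial\tau}$ by \eqref{eq x}. For all $i \geq 0$ we then have
\[
\mathcal{D}^i(G^{-\kappa}U)=O(|1-x|),\qquad\mathcal{D}^i(G^{-\kappa}V)=O\big(|1-x|^{-1}\big|\log|1-x|\big|^\kappa\big).
\]
Thus the contribution of the circle around $1$ tends to $0$ with its radius.

On the other two circles we take $G=F(x)$ and $G=x^{-1/2}F(1/x)$. The first contribution is $\varepsilon^{2a}$ times a polynomial in $\log\varepsilon$ whose coefficients are convergent power series in $\varepsilon$. The second is $R^{2a}$ times a polynomial in $\log R$ whose coefficients are convergent Laurent series in $1/R$. By the proof of Lemma~\ref{lemma continuation}, the integral over $\varepsilon<|x|<R$ differs from $[\mathcal{B}_a\eta,Q](a)$ by two functions of the same shapes. So the constant $[\mathcal{B}_a\eta,Q](a)$ is the sum of a function of $\varepsilon$ and a function of $R$ of these shapes. Both functions must be constant, and since $2a\notin\Z$ they vanish.
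\end{proof}

We can now verify the three parts of Proposition~\ref{proposition interpolation}. Combining \eqref{eq reduction}, \eqref{eq pairing rules}, and Lemma~\ref{lemma exact}, we get
\[
[x^i,x^j(1-x)](s+t)=[\rho_{i+t},\,\rho_{j+t}-\rho_{j+t+1}](s),
\]
first for $s>0$ with $2s\notin\Z$, and then identically. Both polynomials on the right have degree less than $k$, and the second one vanishes at $x=1$. Its coordinates in the basis $x^l(1-x)$, $0 \leq l \leq k-2$, are partial sums of its coefficients. This gives the matrices $U_t$, and part (1) follows from Lemmas~\ref{lemma denominators} and \ref{lemma continuation}.

By \eqref{eq x} we have $dA=\pi^2|x(1-x)|^2|\theta|^8\,du\,dv$. So for $f$ and $g$ as in part (2), the integral defining $[P,\overline{Q}](a)$ converges absolutely and equals $\pi^2\langle f,g\rangle$. This proves part (2).

For part (3), write $P=\sum_{i=0}^{\kappa}u_i(1-x)^i$ and $Q=\sum_{j=1}^{\kappa}v_j(1-x)^j$. The module $\mathcal{Y}$ is finitely generated and torsion-free, so it has a basis over $\Qb[s]$. Let $b_{ijl}(s)$ be the $l$-th coordinate of $Y_{(1-x)^i,(1-x)^j}$. Then $Y_{P,Q}\in(s-a)\mathcal{Y}$ means that the equations
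\begin{align}\label{eq incidence}
\sum_{i,j}u_iv_j\,b_{ijl}(s)=0\qquad\text{for all }l
\end{align}
hold at $s=a$. They define a closed subset of $\mathbb{A}^1\times\mathbb{P}^{\kappa}\times\mathbb{P}^{\kappa-1}$. Suppose that it has points above infinitely many $a$. Then one of its components dominates $\mathbb{A}^1$, so \eqref{eq incidence} has a solution in non-zero vectors $(u_i(s))$ and $(v_j(s))$ of algebraic functions. We fix branches on the far negative axis and evaluate at $s=-n$. Lemma~\ref{lemma continuation} gives
\[
\bigg(\sum_{i=0}^{\kappa}u_i(-n)\,\alpha_n\big((1-x)^i\big)\bigg)\bigg(\sum_{j=1}^{\kappa}v_j(-n)\,\alpha_n\big((1-x)^j\big)\bigg)=0
\]
for all large $n$. This contradicts Lemma~\ref{lemma asymptotic}, and the proof of Proposition~\ref{proposition interpolation} is complete.

\section{The proof of Proposition~\ref{proposition relations}}\label{section relations}

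We first show that the values of an admissible vector rarely satisfy very many linear relations over $\Q$. Afterwards we pass to monomials, which turns one relation of bounded degree into many rational ones.

\begin{proposition}\label{proposition rank}
Let $Y$ be admissible, and let $h$ be the dimension of the $\Q(s)$-vector space $\mathcal{M}$ spanned by its components. Let $\mathcal{S}$ be the set of all $a\in\mathcal{A}_N$ for which $Y_1(a),\dots,Y_g(a)$ span a $\Q$-vector space of dimension at most $h/4$. Then $|\mathcal{S}|=O(N^{h/(h+1)})$, with an implied constant depending only on $Y$.
\end{proposition}

For the proof we fix $N$ and put $m:=|\mathcal{S}|$. The constants $c_1,c_2,\dots$ are positive and depend only on $Y$. The constants in $O_{\mathcal{S}}(\cdot)$ may also depend on $N$ and on the choices made below, but not on the parameter $n$, which will tend to infinity.

The ring $\mathcal{O}$ is a localization of $\Q[s]$, hence a principal ideal domain. Let $\mathcal{N}$ be the $\mathcal{O}$-span of the $Y_i$. Both $\mathcal{M}$ and $\mathcal{N}$ are stable under the shift $(Tf)(s):=f(s+1)$. For a non-zero $T$-stable subspace $\mathcal{M}'\subset\mathcal{M}$ of dimension $h'$, the module $\mathcal{N}':=\mathcal{M}'\cap\mathcal{N}$ is $T$-stable and free of rank $h'$. For rational $b\geq 0$ we define the finite-dimensional $\Q$-vector space
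\[
V'(b):=\{f(b)\,:\,f\in\mathcal{N}'\}\subset\C .
\]
We have $V'(b+1)\subset V'(b)$, so $V'(a+t)$ does not depend on the integer $t$ when $t$ is large. We denote its dimension for such $t$ by $r'(a)$, and we put
\[
\mu(\mathcal{M}'):=\frac{1}{h'}\sum_{a\in\mathcal{S}}r'(a).
\]
These numbers lie in a finite set, so we can choose a subspace $\mathcal{M}_0$ for which $\mu:=\mu(\mathcal{M}_0)$ is minimal. By the definition of $\mathcal{S}$,
\[
\mu\leq\mu(\mathcal{M})\leq\frac m4 .
\]
We write $h_0,\mathcal{N}_0,V_0,r_0$ for the data attached to $\mathcal{M}_0$. We fix $t_0$ such that $V_a:=V_0(a+t)$ is independent of $t\geq t_0$ for all $a\in\mathcal{S}$. We also fix a basis $f_1,\dots,f_{h_0}$ of $\mathcal{N}_0$. After multiplying by units of $\mathcal{O}$, we may assume that each $f_i$ is a $\Z[s]$-linear combination of the components of $Y$. Finally, let
\[
\mathcal{T}_n:=\{a+t\,:\,a\in\mathcal{S},\ t_0\leq t<t_0+n\}.
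\]
The minimality of $\mu$ leads to a zero estimate which is sharp up to a bounded error.

\begin{lemma}\label{lemma zero estimate}
There is a constant $c_{\mathcal{S}}$, independent of $n$ and $D$, with the following property. If $P_1,\dots,P_{h_0}\in\Q[s]$ have degree less than $D$ and are not all zero, and if $f=\sum_iP_if_i$ vanishes on $\mathcal{T}_n$, then $D>\mu n-c_{\mathcal{S}}$.
\end{lemma}

\begin{proof}
Let $\mathcal{M}'\subset\mathcal{M}_0$ be the span of $f,Tf,T^2f,\dots$, and let $h'$ be its dimension. Then $f,\dots,T^{h'-1}f$ lie in $\mathcal{N}'$ and form a basis of $\mathcal{M}'$. Let $\Xi\in\mathcal{O}^{h'\times h_0}$ be the matrix whose rows are their coordinates with respect to the $f_i$. It has rank $h'$. Since $T^lf=\sum_iP_i(s+l)\,T^lf_i$, multiplication by a fixed unit of $\mathcal{O}$ turns the entries of $\Xi$ into polynomials of degree at most $D+O_{\mathcal{S}}(1)$, uniformly in $f$.

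We can factor $\Xi=\Xi_1\Xi_2$ over $\mathcal{O}$, where the square matrix $\Xi_1$ expresses $f,\dots,T^{h'-1}f$ in a basis of $\mathcal{N}'$. Let $b=a+t$ with $a\in\mathcal{S}$ and $t_0\leq t\leq t_0+n-h'$. Then $f,\dots,T^{h'-1}f$ vanish at $b$. So the rows of $\Xi_1(b)$ are rational linear relations between $h'$ numbers which span $V'(b)$. As $\dim V'(b)\geq r'(a)$, the rank of $\Xi(b)$ is at most $h'-r'(a)$. Consequently, every $h'\times h'$ minor of $\Xi$ vanishes to order at least $r'(a)$ at $b$. Counting the zeros of a non-zero minor, we get
\[
(n-h'+1)\sum_{a\in\mathcal{S}}r'(a)\leq h'\big(D+O_{\mathcal{S}}(1)\big).
\]
The sum on the left is at least $h'\mu$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition rank}]
If $V_a=0$, then $f_1$ vanishes at $a+t$ for all $t\geq t_0$. The exponential type of $f_1$ is bounded in terms of $Y$, so by Jensen's formula there are at most $c_1$ such $a$. We may assume that $m\geq 5c_1$. Then $V_a\neq 0$ for at least $4m/5$ elements $a\in\mathcal{S}$, and in particular $\mu>0$.

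Let $n$ be large and $D:=\lfloor\mu n-c_{\mathcal{S}}\rfloor$, where we take $c_{\mathcal{S}} \geq 0$, so that $D\leq mn/4$. We consider the $h_0D$ functions
\[
\varphi_{i,l}(s):=\binom{Ns}{l}f_i(s)\qquad(1\leq i\leq h_0,\ 0\leq l<D).
\]
For each $a\in\mathcal{S}$ we fix a basis $e_{a,1},\dots,e_{a,r_0(a)}$ of $V_a$. We form the rational matrix whose columns are indexed by the pairs $(i,l)$, and which has $r_0(a)$ rows for each point $b=a+t\in\mathcal{T}_n$, containing the coordinates of the numbers $\varphi_{i,l}(b)\in V_a$. It has $h_0\mu n=h_0D+O_{\mathcal{S}}(1)$ rows, and its columns are independent by Lemma~\ref{lemma zero estimate}. After deleting $O_{\mathcal{S}}(1)$ rows we obtain a square matrix with determinant $\Delta\neq 0$.

We first bound $\Delta$ from below. Extend the coordinate functions of $V_a$ to $\Q$-linear maps $\C\to\Q$, and use $Y(a+t)=U_t(a)Y(a)$. This shows that for large $n$, and for each $b\in\mathcal{T}_n$, the coordinates of $f_1(b),\dots,f_{h_0}(b)$ have absolute value at most $e^{c_2n}$ and a common denominator at most $N^{c_2n}$. The choices of the $f_i$ and of the bases only contribute factors which are polynomial in $n$, so they do not affect $c_2$. Since the binomial coefficients are integers on $\mathcal{T}_n$, we find
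\begin{align}\label{eq lower}
\log|\Delta|\geq-c_3\,mn^2\log N .
\end{align}

For the upper bound we choose $Z:=\lceil 3mn/4\rceil$ points $b=a+t\in\mathcal{T}_n$ for which $V_a\neq 0$ and no row was deleted. For each of them we replace its first row by the linear combination of its rows with the coefficients $e_{a,1},\dots,e_{a,r_0(a)}$. The new row is $(\varphi_{i,l}(b))_{i,l}$, and altogether $\log|\Delta|$ changes by $O_{\mathcal{S}}(n)$. Let $\Delta(z)$ be the determinant obtained by writing $\varphi_{i,l}(zb)$ in place of $\varphi_{i,l}(b)$ in these $Z$ rows. It is an entire function of $z$. When we expand the $Z$ rows into Taylor series, only terms with pairwise different exponents survive. Hence $\Delta(z)$ vanishes to order at least $Z(Z-1)/2$ at $0$, and for each fixed $R\geq 1$ the maximum principle gives
\[
\log|\Delta|\leq-\frac{Z(Z-1)}{2}\log R+\max_{|z|=R}\log|\Delta(z)|+O_{\mathcal{S}}(n).
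\]

For large $n$ we have $\mathcal{T}_n\subset[0,2n]$. Let $|s|\leq 2Rn$. Then $|f_i(s)|\leq e^{c_4Rn}$. Put $X:=2NRn+mn/4$. Since $(eX/y)^y$ increases for $0<y\leq X$, and since $m\leq N$, we have for $1\leq l<D$
\[
\left|\binom{Ns}{l}\right|\leq\left(\frac{eX}{l}\right)^{l}\leq\left(\frac{25NR}{m}\right)^{mn/4}.
\]
The final bound also holds for $l=0$. We use these estimates in the $Z$ modified rows. In the other rows we use the binomial estimate with $R=1$ and the bound $e^{c_2n}$ for the coordinates. There are at most $hmn/4$ rows in total, so
\[
\max_{|z|=R}\log|\Delta(z)|\leq Z\,\frac{mn}{4}\log R+\frac{hm^2n^2}{16}\log\frac{25N}{m}+c_5\,mRn^2+O_{\mathcal{S}}(n\log n).
\]
We compare with \eqref{eq lower}, divide by $mn^2$, and let $n\to\infty$. As $\frac{9}{32}-\frac{3}{16}=\frac{3}{32}$, the result is
\[
m\left(\frac{3}{32}\log R-\frac{h}{16}\log\frac{25N}{m}\right)\leq c_5R+c_3\log N .
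\]
For $R=(25N/m)^h$ the bracket is at least $\frac{1}{32}\log 25$. Thus $m\leq c_6\big((N/m)^h+\log N\big)$, which implies $m=O(N^{h/(h+1)})$.
\end{proof}

We now deduce Proposition~\ref{proposition relations}. Let $\mathcal{K}$ be the field of meromorphic functions on $\C$, and let $w$ be an indeterminate. Let $I$ be the kernel of the homomorphism
\[
\Qb[s][X_1,\dots,X_g]\to\mathcal{K}[w],\qquad X_i\mapsto wY_i,
\]
and let $\mathcal{R}=\bigoplus_{L\geq 0}\mathcal{R}_L$ be the graded quotient by $I$. We fix finitely many homogeneous generators of $I$ and a number field $K_0$ containing their coefficients. Each $\mathcal{R}_L$ is a free $\Qb[s]$-module of some rank $H(L)\geq 1$, and $\mathcal{R}_1\cong\mathcal{Y}$. The Hilbert function $H(L)$ is a polynomial for large $L$. We can therefore fix $L\geq 1$ with
\begin{align}\label{eq choice of L}
d\,[K_0:\Q]\,\big(H(L)-H(L-1)\big)\leq\frac{H(L)}{4}.
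\end{align}

A meromorphic function on $\C$ which is algebraic over $\C(s)$ is rational. Hence $\Qb(s)$ is algebraically closed in $\mathcal{K}(w)$, and the generic fiber of $\mathcal{R}$ over $\Qb[s]$ is geometrically integral. For a morphism of finite presentation, the set of points with geometrically integral fiber is locally constructible (\cite{ega}, Th\'eor\`eme~9.7.7). It follows that $\mathcal{R}/(s-a)$ is a domain for all but finitely many $a\in\Qb$.

Let $a\in\mathcal{A}_N$ be such a point. Suppose that there is a non-trivial relation $\sum_ib_iY_i(a)=0$ with coefficients in a number field $K$ of degree at most $d$. Then $\ell:=\sum_ib_iX_i$ is non-zero in the domain $\mathcal{R}/(s-a)$. So the part of degree $L$ of $\mathcal{R}/(s-a,\ell)$ has dimension $H(L)-H(L-1)$. The equations defining this quotient have coefficients in $KK_0$, and they are satisfied by $Y(a)$. Thus the monomials of degree $L$ in $Y_1(a),\dots,Y_g(a)$ span a $KK_0$-vector space of dimension at most $H(L)-H(L-1)$. By \eqref{eq choice of L}, their $\Q$-span has dimension at most $H(L)/4$.

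On the other hand, the monomials of degree $L$ in the functions $Y_i$ form an admissible vector, whose transition matrices are the symmetric powers of the $U_t$. Their $\Q(s)$-span has some dimension $h\geq H(L)$. Hence $a$ belongs to the set $\mathcal{S}$ of Proposition~\ref{proposition rank} for this vector. This proves Proposition~\ref{proposition relations} with $\delta=\frac{1}{h+1}$.

\section{The proof of Theorem~\ref{theorem orthogonality}, Corollary~\ref{corollary series}, and Theorem~\ref{theorem fermat}}\label{section main}

Let $a\in\mathcal{A}_N$, and suppose that $\langle f,g\rangle=0$ for two forms as in Theorem~\ref{theorem orthogonality}. By Lemma~\ref{lemma spaces} we have $f=\theta^{2k}x^aP(x)$ and $g=\theta^{2k}x^aQ(x)$, where $P$ and $Q$ are non-zero of degree at most $k-2$ and $Q(1)=0$. The coefficients of $P$ and $\overline{Q}$ generate a number field of degree at most $d^2$. By parts (1) and (2) of Proposition~\ref{proposition interpolation}, the equation $Y_{P,\overline{Q}}(a)=0$ is a linear relation over this field between the values of a fixed admissible vector. By part (3), it is non-trivial unless $a$ lies in a finite set depending only on $k$. Theorem~\ref{theorem orthogonality} now follows from Proposition~\ref{proposition relations}.

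We turn to Corollary~\ref{corollary series}. Under the assumptions of part (1) we have $1<\frac k2-a$. So $\theta^{2k}x^a(1-x)$ is a cusp form with rational coefficients. It is orthogonal to $E_{k,a}\neq 0$, which proves part (1). If $k\geq 6$, then $\theta^{2k}x^a(1-x)^2$ is a cusp form as well. Some non-zero rational linear combination $g$ of these two forms has vanishing $n$-th Fourier coefficient. Unfolding gives $\langle P_{k,a,n},g\rangle=0$, and part (2) follows.

Finally, suppose that $K:=\Q(E_{k,\Phi(N)})$ has degree at most $d$. The series $\theta^{2k}x^{i+j/N}$ with $i\geq 0$ and $0\leq j<N$ are linearly independent elements of $\Q[[q]]$. Hence the coordinates of $E_{k,\Phi(N)}$ with respect to them lie in $K$. By \eqref{eq average} and Lemma~\ref{lemma spaces}, this implies $\Q(E_{k,j/N})\subset K$ for all $j$. At least $\frac N2-1$ elements of $\mathcal{A}_N$ are smaller than $\frac12$, so Corollary~\ref{corollary series} gives $\frac N2-1\leq CN^{1-\delta}$. Thus $N$ is bounded in terms of $k$ and $d$, which proves Theorem~\ref{theorem fermat}.

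\section{The proof of Theorem~\ref{theorem symbols}}\label{section symbols}

Since $Z_k(N)\subset Z_k(2N)$, we may assume that $N$ is even. Then $\Phi(N)=(\pm\Phi(N))\cap\Gamma(4)$ is normal in $\SL_2(\Z)$. Therefore $\SL_2(\Z)$ acts on $\mathcal{X}_N$ and on $Z_k(N)$. Let $\mathcal{E}\subset M_k(\Phi(N))$ be the complex span of $Z_k(N)$.

We also need an action of $\operatorname{Aut}(\C)$. The universal elliptic curve has the Legendre model $Y^2=X(X-1)(X-\lambda)$, with $dX/Y=2\pi\theta^2dz$. So the function field of $\mathcal{X}_N$ is generated by $\lambda^{1/N}$, $x^{1/N}$, and the coordinates $X_i,Y_i$ of the $k-2$ factors, with relations defined over $\Q$. We let $\sigma\in\operatorname{Aut}(\C)$ act on this field by fixing the generators. By \eqref{eq x}, the form $\omega_f$ is a fixed constant multiple of
\begin{align}\label{eq omega}
\frac{f}{\theta^{2k}}\cdot\frac{d\lambda}{\lambda(1-\lambda)}\wedge\frac{dX_1}{Y_1}\wedge\dots\wedge\frac{dX_{k-2}}{Y_{k-2}}.
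\end{align}
Decomposing under $\Gamma/\Phi(N)$ and arguing as in Lemma~\ref{lemma spaces}, we see that $M_k(\Phi(N))$ is spanned by the forms $\theta^{2k}\lambda^{i/N}x^{j/N}$ with $i,j\geq 0$ and $i+j\leq kN/2$. Hence $f^\sigma:=\theta^{2k}\sigma(f/\theta^{2k})$ lies in $M_k(\Phi(N))$ whenever $f$ does. The following facts are standard, and we include the short proofs.

\begin{lemma}\label{lemma symbols}
The natural map $\C\otimes_\Q Z_k(N)\to\mathcal{E}$ is an isomorphism. The space $\mathcal{E}$ consists of Eisenstein series and is stable under $f\mapsto f^\sigma$.
\end{lemma}

\begin{proof}
Take finitely many $f\in Z_k(N)$, and choose a dense Zariski open set $\mathcal{U}$ on which all the functions $u_i$ involved are invertible. Then the $\omega_f$ have logarithmic poles on a normal crossings compactification of $\mathcal{U}$, and their classes lie in $H^{k-1}(\mathcal{U},(2\pi i)^{k-1}\Q)$. By a theorem of Deligne (\cite{deligne}, Corollaire~3.2.13), logarithmic forms inject into $H^{k-1}(\mathcal{U},\C)$. So linear independence over $\Q$ implies linear independence over $\C$.

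If $g$ is a cusp form, then $\omega_g$ is square-integrable and hence holomorphic on every smooth projective model of $\mathcal{X}_N$. The integral of $\omega_f\wedge\overline{\omega_g}$ is a non-zero multiple of the Petersson product of $f$ and $g$. For reasons of type we have
\[
\dlog u_1\wedge\dots\wedge\dlog u_{k-1}\wedge\overline{\omega_g}=d\big(\log|u_1|^2\,\dlog u_2\wedge\dots\wedge\dlog u_{k-1}\wedge\overline{\omega_g}\big).
\]
The integral of this form vanishes by Stokes' theorem, since tubes of radius $\varepsilon$ around the boundary divisors contribute $O(\varepsilon|\log\varepsilon|)$. Thus $\mathcal{E}$ is orthogonal to the cusp forms.

The last claim follows from \eqref{eq omega}, because $\sigma$ maps products of logarithmic differentials to products of logarithmic differentials.
\end{proof}

The space of Eisenstein series for $\Phi(N)$ is the direct sum of three subspaces, one for each cusp of $\Gamma$, and $\SL_2(\Z)$ permutes them transitively. As representations of $\Gamma/\Phi(N)$ they are multiplicity-free. They consist of the characters $\chi$ with
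\[
\chi(A)=1,\qquad\chi(B)=1,\qquad\text{and}\qquad\chi(AB^{-1})=(-1)^k,
\]
respectively. A character with $\chi^2\neq 1$ satisfies at most one of these conditions, and the four characters with $\chi^2=1$ contribute at most $12$ dimensions. Since $\mathcal{E}$ is stable under $\SL_2(\Z)$, we obtain
\begin{align}\label{eq dimension}
\dim_\Q Z_k(N)=\dim_\C\mathcal{E}\leq 12+3\,\#\{a\in\mathcal{A}_N\,:\,E_{k,a}\in\mathcal{E}\}.
\end{align}

Let $a\in\mathcal{A}_N$ with $E_{k,a}\in\mathcal{E}$, and write $E_{k,a}=\theta^{2k}x^aP(x)$. By Lemma~\ref{lemma symbols}, each conjugate $E_{k,a}^\sigma=\theta^{2k}x^aP^\sigma(x)$ is an Eisenstein series. It has character $\chi_a$ and constant term $1$, so it equals $E_{k,a}$. Hence $P\in\Q[x]$ and $\Q(E_{k,a})=\Q$.

Let $N'\geq 3$ be the exact denominator of $a$. The representation $\mathcal{E}\cong\C\otimes_\Q Z_k(N)$ is defined over $\Q$, so it contains all Galois conjugates of $\chi_a$. Therefore $E_{k,j/N'}$ lies in $\mathcal{E}$, and has rational coefficients, for all $0<j<N'$ coprime to $N'$. Half of these fractions are smaller than $\frac12$. Corollary~\ref{corollary series}, applied to $N'$ with $d=1$, gives
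\[
\tfrac12\,\phi(N')\leq C\,(N')^{1-\delta},
\]
where $\phi$ is Euler's function. This bounds $N'$ in terms of $k$. So the right-hand side of \eqref{eq dimension} is bounded independently of $N$, and Theorem~\ref{theorem symbols} is proved.

\end{document}
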